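\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\tS}{\widetilde S}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\ord}{ord}

\title{Moduli of $\Q_\ell$-cohomology projective planes from\\
classical and supersingular Enriques surfaces}
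\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the classical and the supersingular Enriques surfaces in characteristic two
which carry an ADE configuration of nine smooth rational curves.
Exactly 31 root types occur on supersingular surfaces.
For both classes we determine all irreducible components of the moduli spaces,
with their dimensions and with equations.
We also decide which of Shimada's 184 classes of ADE configurations of arbitrary rank occur:
there are 183 on classical and 174 on supersingular surfaces.
\end{abstract}

\section{Introduction}

An ADE configuration $R$ of smooth rational curves on an Enriques surface has rank at most nine.
When the rank is nine, one speaks of a \emph{maximal root type};
its contraction is a normal surface with the $\Q_\ell$-cohomology of $\PP^2$.
There are 38 candidates for $R$, namely the root lattices of rank nine which embed into $U+E_8$.
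The types that occur, and their moduli, are known over $\mathbb C$ by \cite{HKO}, \cite{S0}
and in odd characteristic by \cite{S1}.

In characteristic two, an Enriques surface is singular, classical or supersingular.
Sch\"utt \cite[Thm.~1.1]{S2} proved that singular surfaces support 19 maximal root types,
always in one-dimensional families, and he determined these families.
He also showed that all types but $4A_2+A_1$ occur on classical surfaces,
but left open their moduli as well as the supersingular case.
Supersingular examples of many types are provided by the surfaces with finite automorphism group
\cite{KKM}, \cite[Rem.~10.2]{S2}, and by the quasi-elliptic normal forms of Katsura and Sch\"utt,
as pointed out in \cite[\S1]{KS}. In this paper we complete the classification.

\begin{Theorem}\label{thm1}
Exactly 31 maximal root types are supported on supersingular Enriques surfaces.
The seven candidates which do not occur are
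\begin{gather*}
4A_2+A_1,\quad D_7+2A_1,\quad D_5+A_3+A_1,\quad D_4+A_3+2A_1,\\
A_4+A_3+2A_1,\quad 2A_3+3A_1,\quad A_3+6A_1 .
\end{gather*}
\end{Theorem}

Let $\cM^{\rm cl}_R$ and $\cM^{\rm ss}_R$ be the moduli spaces of pairs $(S,R)$,
where $S$ is classical resp.\ supersingular and $R$ is a configuration of the given type on $S$.
By this we mean the topological spaces underlying the moduli stacks;
their points correspond to the $\Q_\ell$-cohomology projective planes obtained by contracting $R$.

\begin{Theorem}\label{thm2}
For every maximal root type $R$ the following hold.
\begin{enumerate}
\item[(i)] The irreducible components of $\cM^{\rm cl}_R$ and $\cM^{\rm ss}_R$
and their dimensions are those listed in Table~\ref{T3}.
The dimensions range from $1$ to $5$, resp.\ from $0$ to $4$.
\item[(ii)] Each component is the closure of a family given by explicit equations,
with parameters in an open subset of an affine space (Section~\ref{s:ext}).
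\item[(iii)] All components are defined over $\F_2$, except that for $R=A_5+A_4$
each of the two spaces has a pair of conjugate components defined over $\F_4$.
\end{enumerate}
\end{Theorem}

Together with \cite[Thm.~1.1]{S2}, this describes the maximal root types and their moduli
for all three classes. Our methods also apply in smaller rank.
Shimada \cite[\S1]{Sh} showed that an ADE configuration $R\subset U+E_8$ is determined up to isometry
by the types of $R$ and of its primitive closure $R'$.
There are 184 such pairs $(R,R')$, and 175 of them occur on complex Enriques surfaces.

\begin{Theorem}\label{thm3}
Of these 184 classes, all but $4A_2+A_1$ are realized on classical Enriques surfaces.
Exactly 174 are realized on supersingular Enriques surfaces.
The exceptions are the seven types from Theorem~\ref{thm1} and the pairs
\[
(R,R')=(D_5+A_3,\,E_8),\quad (2A_3+2A_1,\,E_8),\quad (8A_1,\,D_8).
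\]
\end{Theorem}

We do not treat configurations of rank less than nine on singular Enriques surfaces.

As in \cite{S0}, \cite{S1}, \cite{S2}, we convert $R$ into an extremal genus one fibration
with a smooth rational bisection.
The separable base change used there is not available for our surfaces.
It is replaced by a normal form for all such fibrations, Theorem~\ref{thm:nf},
which extends the quasi-elliptic normal form of \cite{KS}.
It is modelled on the bielliptic maps of Cossec and Dolgachev (see \cite[\S3.3]{CDL}).
The idea of dividing the Frobenius pull-back of a rational genus one fibration by a vector field
comes from \cite{KK}, \cite{KKM}; see also \cite{Schr},
and \cite{Sa} for earlier equations of special surfaces.

The paper is organized as follows.
Section~\ref{s:fib} attaches a fibration to $R$.
Sections~\ref{s:nf} and~\ref{s:local} develop the normal form and its local analysis,
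and Section~\ref{s:ext} lists the extremal cases.
Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in
Sections~\ref{s:max}, \ref{s:comp} and~\ref{s:small}.

\begin{Convention}
The ground field $k$ is algebraically closed of characteristic two,
and $S$ denotes a classical or supersingular Enriques surface.
Root lattices are negative definite, and $D_2=2A_1$, $D_3=A_3$.
A fibre which is not multiple is called simple.
\end{Convention}

\section{Genus one fibrations}\label{s:fib}

We use the following facts from \cite{BM} and \cite[Thm.~2.1.15, \S\S4.3, 4.10]{CDL}.
Nef and big line bundles on $S$ have no higher cohomology.
A primitive nef isotropic class $E\in\Num(S)\cong U+E_8$ is the class of a half-fibre
of a genus one fibration $f\colon S\to\PP^1$.
The Jacobian of $f$ is a rational surface with the same Kodaira types as $f$.
If $S$ is classical, there are two multiple fibres.
If $S$ is supersingular, there is only one,
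and the corresponding fibre of the Jacobian is additive or a supersingular elliptic curve.

A \emph{triple} $(S,f,B)$ consists of such a fibration and a $(-2)$-curve $B$ with $B.E=1$.
Its automorphism group is finite, because it fixes the nef and big class $B+2E$.

Let $R$ be a maximal root type on $S$.
Then $R^\perp$ is generated by a nef class $H$, the pull-back of an ample class on the contraction.
By Vinberg's theorem (see \cite[\S3]{Sh}), the Weyl chambers of $U+E_8$ are simplicial
with diagram $T_{2,3,7}$.
A chamber contains a single primitive isotropic vector $E_0$.
It is dual to the simple root $\alpha$ at the end of the long arm.
Choose a chamber containing $H$. Then $R'=H^\perp$ is spanned by nine simple roots, including $\alpha$.
Hence $R'$ is one of
\begin{equation}\label{eq:closures}
\begin{gathered}
E_8+A_1,\quad E_7+A_2,\quad E_6+A_3,\quad D_5+A_4,\quad A_4+A_5,\\
A_1+A_2+A_6,\quad A_1+A_8,\quad A_9,\quad D_9,
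\end{gathered}
\end{equation}
where $\alpha$ is an end of the last summand.
Passing to root sublattices of finite index gives the 39 pairs $(R,R')$ of Table~\ref{T3}.
Only $A_8+A_1$ has two possible closures.

We distinguish a summand $\Lambda$ of $R$.
If $R'\ne D_9$, then $\Lambda$ is the last summand in \eqref{eq:closures};
it lies in $R$ since $A_n$ has no proper root sublattice of finite index.
If $R'=D_9$, then $R=\bigoplus D_{n_i}$ with $n_i\ge2$ and $\sum n_i=9$,
and $\Lambda$ may be any block $D_{n_i}$ with $n_i\geq3$.
By an \emph{end} of $D_n$ we mean the end of the long arm.
For $D_4$ this is any leaf, and for $D_3$ it is the middle vertex.
A triple is \emph{adapted} to $R$ if $B$ is an end of $\Lambda$
and the other eight curves of $R$ are fibre components.

\begin{Proposition}\label{prop:adapted}
Given $(S,R)$ and $\Lambda$, there is a unique adapted triple.
Its class $E$ minimizes $E.H$ among the non-zero isotropic vectors in the closed positive cone.
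Every reducible fibre has exactly one component outside $R$, and the Jacobian is extremal.
\end{Proposition}

\begin{proof}
Move a minimizer into the chosen chamber by simple reflections.
No step increases the degree on $H$, so only roots of $R'$ are used.
Hence the minimizers form the orbit $W(R')E_0$.
In the same way, a minimizer can have negative degree only on curves orthogonal to $H$,
and these are the curves of $R$. So it is nef if and only if it is dominant for $R$.

If $R'\neq D_9$, then $W(R')E_0=W(\Lambda)E_0$.
This orbit has one dominant member, and it is dual to an end of $\Lambda$.
If $R'=D_9$, the minimizers are $H/2\pm\varepsilon_j$ in standard coordinates.
There is one $W(R)$-orbit for each block, and for $n_i\geq 3$ its dominant member is dual to an end.
This proves existence.

For any adapted triple, $E=B^\vee+cH$ with $B^\vee\in R^\vee$ the dual vector of $B$.
Thus $(E.H)^2=-(B^\vee)^2H^2$ depends only on $R'$ and on the position of $B$ in the diagram.
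So $E$ is a nef minimizer, which gives uniqueness.
The last assertion holds because the fibres support a root lattice of rank at most eight.
\end{proof}

The same formula shows that a triple is adapted as soon as the diagram of $R$, marked by $B$,
has the required shape. For $R=A_8+A_1$ it also determines the closure.
If $B$ is isolated, then $A_8\subset\langle E,B\rangle^\perp\cong E_8$.
If $B$ is an end of $A_8$, then $8H^2/9$ is an integer, so $R'=R$.

For $R'=D_9$ we shall \emph{choose} $\Lambda$ to be a largest block,
except that we take $\Lambda=D_4$ for $R=D_5+D_4$. This choice is unique unless $R=3A_3$.

\section{A normal form}\label{s:nf}

Put $t=s^2$ and let a prime denote $d/ds$. Our \emph{data} are polynomials
\[
m,z\in k[s]\ \text{ of degree}\le2,\quad m\neq0,\qquad
\rho,h_1,\tau,h_2,e_2,e_4\in k[t]\ \text{ of degree}\le1,1,2,2,2,4 .
\]
We regard them as binary forms, so that zeros at $\infty$ count. Define
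\begin{align}
D&=m\,\partial_s+(m'\xi+\rho)\,\partial_\xi+(m'w+\xi^2+\tau)\,\partial_w,\label{eq:D}\\
G&=w^2+(mz)'\xi w+z(\xi^3+\tau\xi+\rho w)+h_1(mw+s\xi^2+s\tau)+h_2(m\xi+s\rho)+e_2\xi^2+e_4 .
\label{eq:G}
\end{align}
Then $DG=0$ and $D^2=m'D$.
With weights $2,4$ for $\xi,w$, the equation $G=0$ defines a double cover $\tS$
of the Hirzebruch surface $\Sigma_2$, with trivial dualizing sheaf and $\chi(\OO_{\tS})=2$.
In the chart $\zeta=1/\xi$, $\nu=w/\xi^2$, the divisor $\zeta=0$ is given by $\nu^2=0$.
The vector field $D$ is regular on $\tS$, and $D\nu=1+m'\nu$ along this divisor.

Write $q=mz=b+a_1s$ with $b,a_1\in k[t]$, so that $a_1=q'$. Let $J$ be the Weierstrass surface
\begin{equation}\label{eq:J}
\begin{gathered}
W=Y^2+a_1XY+a_3Y+X^3+a_2X^2+a_4X+a_6=0,\qquad a_2=e_2,\quad a_3=\rho z^2+bh_1,\\
a_4=\tau z^2+bh_2+th_1^2,\qquad a_6=e_4z^2+t(h_2^2+a_1h_1h_2+e_2h_1^2)
\end{gathered}
\end{equation}
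over the $t$-line. Its invariant vector field is $\delta=W_Y\partial_X+W_X\partial_Y$.

\begin{Theorem}\label{thm:nf}
Assume that $D$ has no zero on $\tS$ and that $J$ has at most rational double points.
Then the minimal resolution $S$ of $\hS=\tS/D$,
the function $t$ and the image $B$ of $\{\zeta=0\}$ form a triple.
Every triple arises in this way. Moreover:
\begin{enumerate}
\item[(1)] $J$ is the Weierstrass model of the Jacobian;
\item[(2)] the multiple fibres lie over the zeros of $m$, and $S$ is supersingular if and only if $m'=0$;
\item[(3)] $z=0$ if and only if the fibration is quasi-elliptic with curve of cusps $B$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: coordinates.}
Given a triple, let $\hS$ be the contraction of the fibre components disjoint from $B$.
Its singularities are rational, so the canonical $\mu_2$- or $\alpha_2$-torsor of $S$
descends to a torsor $\pi\colon\tS\to\hS$.
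By \cite{BM}, $\tS$ is integral with trivial dualizing sheaf,
and $\pi_*\OO_{\tS}$ is an extension of $\omega_{\hS}$ by $\OO_{\hS}$.
The action is given by a vector field $D$ without zeros with $D^2=\lambda D$,
where $\lambda=0$ exactly in the supersingular case.

Riemann--Roch gives $h^0(\pi^*E)\ge2$, and squaring embeds this space into $H^0(2E)$.
So $|\pi^*E|$ is a pencil, with a coordinate $s$ such that $t=s^2$ is a coordinate on the base of $f$.
As $D$ acts linearly on $H^0(\pi^*E)$, the function $m=Ds\ne0$ is a polynomial of degree at most two,
and $\lambda=m'$. Its zeros correspond to the $D$-invariant members of $|\pi^*E|$,
that is, to the half-fibres. This gives (2).

For even $j$, let $L(i,j)$ be the space of functions on $\tS$
with poles bounded by $i\,\pi^*B+j\{s=\infty\}$.
By vanishing, it has dimension $2(1+ij-i^2)$ for $j\ge2i>0$.
Thus $L(1,2)=\langle1,s,s^2,\xi\rangle$ for some $\xi$.
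This function is transcendental over $k(s)$, for otherwise $\xi^2\in k(t)$
and then $\xi\in\langle1,s,s^2\rangle$.
Consequently the $s^i$ $(i\le4)$ and $s^i\xi$ $(i\le2)$ form a basis of $L(1,4)$, and $\xi^2\notin L(1,4)$.

The torsor is trivial over $B\cong\PP^1$, and $(B+2E).B=0$. Restriction therefore gives maps
\[
L(n,2n)\longrightarrow H^0(\pi^{-1}B,\OO)=k[\epsilon]/(\epsilon^2)
\]
with kernel $L(n-1,2n)$. We have just seen that $\xi^2$ has non-zero image, so $\xi$ maps to a unit.
For $n=2$ the map is onto by dimension. Choose $w\in L(2,4)$ with non-zero nilpotent image.
Then $w^2\in L(3,8)$.
The functions $1,\xi,\xi^2,w,\xi^3,\xi w$ are independent over $k(s)$, by their leading terms along $\pi^{-1}B$.
Their multiples by powers of $s$ give $32=\dim L(3,8)$ independent elements of $L(3,8)$.
We obtain an irreducible relation
\begin{equation}\label{eq:rel}
G=w^2+(a_1\xi+A)w+z\xi^3+c_4\xi^2+c_6\xi+c_8=0
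\end{equation}
with coefficients in $k[s]$ of the appropriate degrees.
Since $B$ is relatively ample on $\hS$, the surface $\tS$ maps finitely and birationally
onto this double cover of $\Sigma_2$.
Both have trivial dualizing sheaf, so the conductor is trivial and the map is an isomorphism.

\emph{Step 2: the shape of $D$ and $G$.}
The field $D$ preserves each $L(i,j)$, and $D\epsilon$ is a unit.
After rescaling $D$, we have $D\xi=\lambda_1\xi+\rho$ and $Dw=\xi^2+\lambda_2w+e\xi+\tau$
with constants $\lambda_i$ and $\rho,e,\tau\in k[s]$.
From $D^2=m'D$ we get $\lambda_1\in\{0,m'\}$.
If $\lambda_1=0\neq m'$, then $D$ would have a three-dimensional kernel on $L(1,2)$,
whereas $h^0(B+2E)=2$. So $\lambda_1=m'$, and the relation $D^2=m'D$ now reads
\[
\rho'=0,\qquad\lambda_2=m',\qquad(me)'=0,\qquad e\rho=m\tau' .
\]
If $m'=0$, then $\rho$ is prime to $m$, since over a common zero any point with $\xi^2+e\xi+\tau=0$
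would be a zero of $D$. If $m'\ne0$, then $m$ is squarefree. In either case,
\begin{equation}\label{eq:div}
(mh)'=0\ \text{ and }\ m\mid h\rho\quad\Longrightarrow\quad h\in m\cdot k[t].
\end{equation}
Hence $e=cm$ with $c\in k$. Replacing $w$ by $w+cs\xi$, we achieve $e=0$ and so $\tau'=0$.
This is \eqref{eq:D}.

Now $DG$ is a multiple of $G$ without $w^2$-term, so $DG=0$.
The coefficients of $\xi^3,\xi^2,\xi,1$ give
\[
a_1=(mz)',\qquad A=\rho z+mc_4',\qquad(mh)'=0,\qquad\rho h=m(c_8'+\tau c_4'),
\]
where $h=c_6+\tau z$. Put $h_1=c_4'$. By \eqref{eq:div}, $h=mh_2$ with $h_2\in k[t]$,
and then $c_8'=\rho h_2+\tau h_1$. This is \eqref{eq:G}.

\emph{Step 3: the Jacobian.}
The generic fibre of $\tS$ is singular at $\zeta=0$ exactly if $z=0$, which gives (3).
The functions $x=m\xi+s\rho$, $y=mw+s(\xi^2+\tau)$ and $u=\xi^2=(x^2+t\rho^2)/g$ are invariant,
where $g=m^2$. Away from $B$ and the multiple fibres, $\hS$ is given by $gG=0$, that is, by
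\begin{equation}\label{eq:S}
y^2+(a_1x+b\rho+gh_1)y=t(u+\tau)^2+(bx+ta_1\rho)(u+\tau)+g(h_2x+e_2u+e_4).
\end{equation}
If $z\neq0$, the substitution $X=z\xi+sh_1$, $Y=zw+sh_2$ gives
\begin{equation}\label{eq:descent}
W=z^2G,\qquad zD=q\,\partial_s+\delta .
\end{equation}
This derivation commutes with the translations of $J$.
So the smooth locus of the generic fibre of $\hS$ is a torsor under that of $J$.

If $z=0$, substituting $w\mapsto w+\ell\xi$ with a linear $\ell\in k[t]$ achieves $e_2=h_0t$ with $h_0\in k$.
After dividing $x$ and $y$ by $g$, equation \eqref{eq:S} defines a torsor under the group
$y^2+h_1y=tx^4+h_0tx^2+h_2x$. By \cite[Lem.~6.1]{KS}, this has the Weierstrass form
\begin{equation}\label{eq:Ito}
Y^2=X^3+(th_1^2+h_0^2t^2)X+th_2^2,
\end{equation}
which is \eqref{eq:J} after translating $X$ by $h_0t$.
For a triple the Jacobian is rational, so the model $J$ is minimal. This gives (1).

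\emph{Step 4: the converse.}
Start with data as in the theorem.
The free quotient $\hS$ is Gorenstein, with $K_{\hS}\equiv0$ and $\chi(\OO_{\hS})=1$.
The Cartier divisor $B$ is isomorphic to $\PP^1$, so $\hS$ is smooth along $B$,
and $B$ meets all fibre components.
The generic fibre is regular.
Indeed, for $z\ne0$ it becomes isomorphic to that of $J$ over a separable extension;
for $z=0$ it is smooth away from $B$, because $(h_1,h_2)\neq(0,0)$. Hence $\hS$ is normal.

The surface $\hS$ is unirational, by \eqref{eq:descent} or because it is quasi-elliptic over $\PP^1$.
If it had a non-rational singularity, its minimal resolution would have Kodaira dimension $-\infty$
and $\chi(\OO)<1$. This is impossible for a unirational surface.
So $K_S\equiv0$ and $\chi(\OO_S)=1$, and $S$ is an Enriques surface.
As $\tS$ is reduced, the torsor is non-trivial. It is therefore the canonical one.
\end{proof}

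\begin{Remark}\label{rem:norm}
If $z=0$, we may also assume $\tau=e_4=0$.
Translating $\xi,w$ by $r,\tilde r\in k[s]$ of degrees at most $2,4$ leads to the equations
\[
r^2=\tau+(m\tilde r)',\qquad \tilde r^2=e_4+(\text{terms of degree}\le1\text{ in }r,\,r^2,\,\tilde r).
\]
With weights $2$ for $r$ and $3$ for $\tilde r$, their leading terms are the squares of the eight unknown
coefficients, so there is a solution. In this normalization $m(0)=0$ implies $\rho(0)\ne0$,
since otherwise the origin is a zero of $D$ on $\tS$. The same holds at $\infty$.
\end{Remark}

\section{The bisection and the singular fibres}\label{s:local}

For $z\neq0$, formula \eqref{eq:descent} shows that the triple and the pair $(J,q)$
determine each other up to isomorphism.
An affine equation of $S$ in terms of $(J,q)$ is obtained from \eqref{eq:S}
by replacing $(m,z,\rho,\tau,h_1,h_2,e_2,e_4)$ with $(q,1,a_3,a_4,0,0,a_2,a_6)$.

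We determine which pairs occur. Fix a minimal rational Weierstrass surface $J$
and non-zero $m,z$ with $(mz)'=a_1$. Let $P=(X_0,Y_0)$ have entries in $k[s]$ of degrees at most $4,6$.
The substitution $X=X_0+z\xi$, $Y=Y_0+zw$ turns $m\partial_s+\delta/z$ into \eqref{eq:D}, with
\begin{equation}\label{eq:rt}
\rho=\frac{W_Y(P)+qX_0'}{z^2},\qquad\tau=\frac{W_X(P)+qY_0'}{z^2}.
\end{equation}
Thus $(J,m,z)$ comes from a triple if and only if $P$ can be chosen such that
$\rho$, $\tau$ and $W(P)/z^2$ are regular and $D$ has no zero.
(In that case $G=W/z^2$ has the form \eqref{eq:G} by Step~2 above.)
These conditions depend only on $P$ modulo $z$, so they can be checked one fibre at a time.

Move the fibre to $t=0$ and write $a_i=\sum a_{ij}t^j$, $b=\sum b_jt^j$.
If it is additive, we choose coordinates with all $a_{i0}=0$ and put
\[
\kappa=a_{31}^2+a_{41}b_1^2+\sqrt{a_{61}}\,b_1^3 .
\]
Note that $\kappa=0$ for non-reduced fibres.

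\begin{Lemma}\label{lem:local}
The local condition at $t=0$ is the following.
\begin{enumerate}
\item[(a)] Smooth fibre: $z(0)\ne0$.
\item[(b)] Multiplicative fibre, or additive fibre with $z(0)\neq0$: $m(0)\neq0$.
\item[(c)] Additive fibre with $\ord_sz=1$: $\kappa\neq0$. Here $m(0)=0$ automatically.
\item[(d)] Additive fibre with $\ord_sz=2$ and $m(0)\ne0$: $\kappa=0$.
\item[(e)] Additive fibre with $\ord_sz=2$ and $m(0)=0$: it is necessary that $a_{31}=0$.
If $m'=0$, the full condition is $a_{31}=0\neq a_{32}+b_2\sqrt{a_{41}}$.
For a non-reduced fibre other than $I_0^*$, it holds exactly for the types $I_1^*$ and $IV^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $z(0)=0$, regularity forces $P(0)$ to be a singular point of the fibre.
If $z(0)\ne0$, then $\tS$ is locally the pull-back of $J$, away from $\zeta=0$.
The zeros of $D$ are then the singular points of the fibre if $m(0)=0$, and there are none otherwise.
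At a multiplicative fibre $q'(0)\neq0$. So if $z(0)=0$, then $\ord_sz=1$ and $m(0)\neq0$,
and the node satisfies all conditions. This proves (a) and (b).

In the remaining cases we rescale $z$ and $m$ by inverse local units, so that $z=s$ or $z=t$. The system
\begin{equation}\label{eq:sys}
b_1\xi=a_{31},\qquad\xi^2+b_1w=a_{41},\qquad w^2=a_{61}
\end{equation}
is solvable if and only if $\kappa=0$.
If $z=s$, then $m(0)=a_1(0)=0$ and $m'(0)=b_1$, and we must take $P\equiv0$.
Regularity holds, and \eqref{eq:sys} describes the zeros of $D$ on the fibre. This gives (c).

If $z=t$, write $P\equiv(x_1s,y_1s)$.
By \eqref{eq:rt}, regularity means that $(x_1,y_1)$ solves \eqref{eq:sys}.
(The coefficient $a_{31}y_1+x_1^3+a_{41}x_1$ of $s^3$ in $W(P)$ then vanishes.)
Since $m(0)=b_1$, this gives (d).
If $b_1=0$, it gives $a_{31}=0$, $x_1=\sqrt{a_{41}}$ and $\rho(0)=a_{32}+b_2x_1$.
For $m'=0$, the field $D$ has no zero precisely if $\rho(0)\ne0$.
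Finally, for a non-reduced fibre other than $I_0^*$, Tate's algorithm provides coordinates with
$t^2\mid a_3$ and $t^3\mid a_4,a_6$. Then $P\equiv0$, and the zeros of $D$ are given by
$w=\xi=0$, $a_{11}\xi=a_{32}$. By the same algorithm, $a_{32}\neq0$ exactly for $I_1^*$ and $IV^*$.
\end{proof}

We now allow $z=0$ again. The map $B\to\PP^1$ is inseparable, so $B$ meets each fibre in one point.

\begin{Lemma}\label{lem:pos}
The bisection $B$ meets a fibre in one of the following ways.
\begin{enumerate}
\item[\rm(M)] The fibre is multiple, and $B$ meets a component of multiplicity one of the half-fibre transversally.
\item[\rm(T)] The fibre is simple, $z$ does not vanish there, and $B$ is tangent to it at a smooth point.
\item[\rm(N)] The fibre is simple and reduced, $z$ vanishes there, and $B$ passes through a singular point of it.
\item[\rm(D)] The fibre is simple and non-reduced, and $z\neq0$ vanishes there.
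Then $B$ meets a double component adjacent to a component of multiplicity one.
\item[\rm(C)] The fibre is simple of type $I_0^*,I_2^*,I_4^*,III^*,II^*$, and $z=0$.
Then $B$ meets the double component with complement $4A_1,2A_3,2D_4,A_7,D_8$, respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
Case (M) follows from $B.E=1$, and (C) is \cite[Prop.~8.1]{KS}.
Where $m\neq0$, the fibres of $\tS$ and $\hS$ are isomorphic.
By \eqref{eq:rel}, they are singular at $\zeta=0$ exactly where $z$ vanishes. This gives (T) and (N).

In case (D), $B$ meets a double component, which is the whole fibre of $\hS$, say over $t=0$.
Lemma~\ref{lem:local} gives $\ord_sz=2$, so $b_1\neq0$.
After translating $y$ by a linear polynomial in $x$, equation \eqref{eq:S} reads
$y^2\equiv t\,p(x)$ modulo $(t^2,ty)$. Here $p$ is a quartic whose $x^3$-coefficient is $b_1/g(0)\ne0$.
So $p$ has a root of odd multiplicity, and hence a simple root.
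It gives an $A_1$-singularity of $\hS$.
Thus removing our double component isolates a vertex of the extended Dynkin diagram,
and this characterizes the components in (D).
\end{proof}

\section{Extremal fibrations}\label{s:ext}

\subsection{Elliptic fibrations}

By Lang \cite{La}, the extremal rational elliptic surfaces in characteristic two
are those of Table~\ref{T1} and the surface $Y^2+XY+(t^3+1)Y=X^3$ with four fibres $I_3$.
Each family $\cF_i$ in the table consists of the members satisfying Lemma~\ref{lem:local}.
Unless $m$ is displayed, $m=a_1+\lambda z$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|lll|cc|}
\hline
$J$ & singular fibres & & $z$ & $m$ & cl & ss\\ \hline
$Y^2+XY+t^3Y=X^3$ & $I_9/0,\ I_1/t^3+1$ & $\cF_1$ & $s^2+s$ & &1&0\\
 & & $\cF_2$ & $s^2+s+1$ & &1&0\\ \hline
$Y^2+(t+1)XY+t^2Y$ & $I_5/0,\infty,$ & $\cF_3$ & $s^2+s+1$ & &1&0\\
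$\qquad=X^3+tX^2$ & $I_1/t^2+t+1$ & $\cF_4^\pm$ & $s^2+\omega^{\pm1}s$ & &1&0\\ \hline
$Y^2+tXY+tY$ & $III/0,\ I_8/\infty$ & $\cF_5$ & $s$ & &1&0\\
$\qquad=X^3+tX^2+tX$ & & $\cF_6$ & $t$ & $1+s+\lambda t$ &1&--\\ \hline
$Y^2+tXY+tY=X^3$ & $IV/0,\ I_6/\infty,\ I_2/1$ & $\cF_7$ & $s$ & &1&0\\
 & & $\cF_8$ & $s^2+s$ & &1&0\\ \hline
$Y^2+tXY+t^2Y=X^3$ & $IV^*/0,\ I_3/\infty,\ I_1/1$ & $\cF_9$ & $s+1$ & &1&--\\
 & & $\cF_{10}$ & $t$ & $\mu+s+\lambda t$ &2&\\
 & & $\cF_{11}$ & $t$ & $s+\lambda t$ &1&\\ \hline
$Y^2+t^2Y=X^3$ & $IV^*/0,\ IV/\infty$ & $\cF_{10}$ & $t$ & $\mu+\lambda t$ &&1\\
 & & $\cF_{11}$ & $t$ & $\lambda t$ &&0\\ \hline
$Y^2+tXY+t^2Y=X^3+tX^2$ & $I_1^*/0,\ I_4/\infty$ & $\cF_{12}$ & $t$ & $\mu+s+\lambda t$ &2&--\\
 & & $\cF_{13}$ & $t$ & $s+\lambda t$ &1&--\\ \hline
$Y^2+tXY=X^3+t^3X$ & $III^*/0,\ I_2/\infty$ & $\cF_{14}$ & $t$ & $\mu+s+\lambda t$ &2&--\\ \hline
$Y^2+tXY=X^3+t^5$ & $II^*/0,\ I_1/\infty$ & $\cF_{15}$ & $t$ & $\mu+s+\lambda t$ &2&\\
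$Y^2+t^3Y=X^3+t^5$ & $II^*/0$ & $\cF_{15}$ & $t$ & $\mu+\lambda t$ &&1\\ \hline
$Y^2+tXY=X^3+tX^2+ct^6$ & $I_4^*/0$ & $\cF_{16}$ & $t$ & $\mu+s+\lambda t$ &2&--\\ \hline
\end{tabular}
\caption{Extremal elliptic triples and their numbers of classical and supersingular moduli
($\mu,c\neq0$, $\omega\in\F_4\setminus\F_2$)}\label{T1}
\end{table}

\begin{Proposition}\label{prop:ell}
An elliptic triple with extremal Jacobian belongs to one of the families in Table~\ref{T1},
unless $z$ vanishes at two reducible multiplicative fibres.
The numbers of moduli are as stated, and the families are pairwise disjoint.
\end{Proposition}

\begin{proof}
Suppose first that $z$ has two distinct zeros, and scale it so that $z'=1$.
The solutions of $(mz)'=a_1$ are $m=a_1+\lambda z$, and $m'=\lambda$.
By Lemma~\ref{lem:local}, both zeros of $z$ lie under reduced singular fibres.
Up to automorphisms of $J$, this leaves the cases in the statement.
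Here we use $t\mapsto\omega t$ for the first surface and $t\mapsto1/t$ for the second.
The two families $\cF_4^\pm$ are distinct,
since no automorphism of $\PP^1$ fixes $0,\infty$ and interchanges $\omega,\omega^2$.
The lemma excludes only finitely many $\lambda$.
It admits the supersingular value $\lambda=0$ if the fibre at the zero of $a_1$ is smooth,
and also for $\cF_5,\cF_7,\cF_8$, where $\kappa=a_{31}^2=1$. It excludes $\lambda=0$ for $\cF_9$, by (b).

Now let $z$ be a square. Its zero lies under an additive fibre, and $m'z=a_1$.
For the fibres $III$ and $IV$ in the table we have $a_{31}\neq0$, so (e) fails.
Condition (d) fails for $IV$, and it reads $b_1=1$ for $III$. This gives $\cF_6$.
At a non-reduced fibre, (d) always holds, while (e) holds exactly for $I_1^*$ and $IV^*$.
This gives $\cF_{10},\dots,\cF_{16}$. These surfaces are supersingular precisely if $a_1=0$.

If the $j$-invariant is not constant, only finitely many automorphisms of $J$ preserve the zero section.
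For the three isotrivial surfaces this group has dimension one:
it acts on the base by scaling $t$ for $(IV^*,IV)$, and by translating $1/t$ for $II^*$ and $I_4^*$.
The numbers of moduli follow.
\end{proof}

\subsection{Quasi-elliptic fibrations}

Every rational quasi-elliptic surface is extremal.
Once $t$ and $\delta$ are fixed, it has a unique equation \eqref{eq:Ito}.
By \cite{Ito} (see \cite[Lem.~7.3]{KS}) there are seven types $J_i$,
distinguished by the discriminant $th_1^6+h_0^2t^2h_1^4+h_2^4$.
The following table gives their codimension $n_i$ in the space of all $(h_0,h_1,h_2)$.
It also gives the form of $(h_0,h_1,h_2)$ once the indicated fibres have been moved to $0$ and $\infty$.
\[
\begin{array}{c|c|c|c|c}
i&\text{reducible fibres}&n_i&(h_0,h_1,h_2)&\text{fibres at }0,\infty\\ \hline
1&8\times III&0&(h_0,h_1,\gamma t)&III,\ III\\
2&I_0^*,\ 4\times III&1&(h_0,h_1,0)&III,\ III\\
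3&I_2^*,\ 2\times III&2&(0,h_1,0)&III,\ III\\
4&III^*,\ III&3&(0,\alpha t,\gamma t^2)&III^*\text{ at }0,\ III\text{ at }\alpha^6/\gamma^4\\
5&2\times I_0^*&2&(h_0,0,\gamma t)&I_0^*,\ I_0^*\\
6&I_4^*&3&(h_0,0,\gamma t^2)&I_4^*\text{ at }0\\
7&II^*&4&(0,0,\gamma t^2)&II^*\text{ at }0
\end{array}
\]
For a list $\Phi$ of $r\le2$ reducible fibres of $J_i$, consider the triples with Jacobian of type $J_i$
in which the fibres in $\Phi$ are multiple and all other non-reduced fibres are simple.
Let $\cC_i(\Phi)$ consist of those with $z=0$, and $\cQ_i(\Phi)$ of those with $z\neq0$.
We omit $\Phi$ if it is empty.

\begin{Proposition}\label{prop:qe}
\begin{enumerate}
\item[(1)] The classical members of $\cC_i(\Phi)$ have $6-n_i-r$ moduli.
Supersingular members exist if and only if $r\le1$.
\item[(2)] The family $\cQ_i(\Phi)$ is non-empty if and only if $\Phi$ contains only fibres of type $III$.
Its classical members have $5-n_i-r$ moduli, and all simple fibres are in position {\rm(T)}.
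Supersingular members exist if and only if $r\leq1$ and $i\le4$.
\end{enumerate}
In both cases the supersingular members have one modulus less.
In each class, the families in Table~\ref{T3} are parametrized by open subsets of affine spaces over $\F_2$.
\end{Proposition}

\begin{proof}
(1) For $z=0$, the surface $J$ does not depend on $m,\rho,\tau,e_4$.
Given any $m$, the field $D$ has no zero for general $\rho$ and $e_4$.
Indeed, if $m'=0$ it suffices that $\rho$ be prime to $m$.
If $m'\neq0$, then $D$ has two zeros in the ambient space, and these can be avoided by varying $e_4$.
So $m$ may be prescribed freely.

The data of Section~\ref{s:nf} form a space of dimension $24$.
For a given triple, the coordinates $s,\xi,w$ depend on $3+4+8=15$ parameters;
here $w$ is subject to the two linear conditions that its image be nilpotent and that $e=0$.
Triples have finite automorphism groups, so a locus of codimension $n$ has $9-n$ moduli.
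Our codimension is $3+n_i+r$, and one more if $m'=0$.

(2) We have $a_1=a_3=0$, and all fibres are additive.
By Lemma~\ref{lem:local}(b), each zero of $m$ is a zero of $z$.
Together with $(mz)'=0$, this allows us to scale $z=m$. Then $q=b=m^2$, and all simple fibres are in position (T).
If $m'\ne0$, the condition at the two zeros of $m$ is $a_{41}+b_1\sqrt{a_{61}}\neq0$.
It fails for non-reduced fibres. For reduced ones it holds after a general scaling of $m$.
If $m'=0$, then (e) requires $a_{41}\ne0$.
In the form \eqref{eq:Ito} we have $da_4/dt=h_1^2$.
So this is impossible for $i\ge5$, while for $i\leq4$ it holds exactly at the reduced fibres.
The pairs $(J,b)$ depend on $6+3$ parameters, and the choice of $t$ and $\delta$ on four.
This gives the numbers of moduli.

With the fibres in $\Phi$ placed at $0$ and $\infty$, all closed conditions on $(h_0,h_1,h_2)$ and $m$ are linear,
by the table above. For $\cC_3(I_2^*,III)$ one uses instead that $I_2^*$ lies over the zero of $h_1$.
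In case (2), the point $P$ modulo $z$ is obtained by extracting square roots,
so the corresponding data exist over a radicial cover of the parameter space.
\end{proof}

\section{Maximal root types}\label{s:max}

A maximal root type adapted to an extremal triple is obtained by omitting one component
from every reducible fibre and adding $B$.
We call what remains of a fibre its \emph{contribution}.
The fibre is \emph{attached} if its contribution meets $B$.
In that case the summand meeting $B$ must be $A_j$ or $D_j$ $(j\geq3)$, met once and in an end.
We write it in square brackets.

In position (T), the component meeting $B$ has to be omitted,
so the fibre contributes its finite Dynkin diagram and is not attached.
Table~\ref{T2} lists all possibilities for the other positions that occur in Section~\ref{s:ext}.
It is obtained by deleting each vertex of the extended Dynkin diagram in turn.

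\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
(N)&$I_n$&$[A_{n-1}]$\\
&$III$&$[A_1]$\\ \hline
(M)&$III$&$A_1,\ [A_1]$\\
&$IV$&$A_2,\ [A_2]$\\
&$I_0^*$&$D_4,\ [A_1]+3A_1,\ [D_4]$\\
&$I_1^*$&$D_5,\ [A_1]+A_3+A_1,\ [A_3]+2A_1,\ [D_5]$\\
&$I_2^*$&$D_6,\ [A_1]+D_4+A_1,\ [A_3]+A_3,\ [D_4]+2A_1,\ [D_6]$\\
&$I_4^*$&$D_8,\ [A_1]+D_6+A_1,\ [A_3]+D_5,\ [D_4]+D_4,\ [D_8]$\\
&$IV^*$&$E_6,\ [A_1]+A_5,\ [A_2]+2A_2,\ [A_5]+A_1$\\
&$III^*$&$E_7,\ [A_1]+D_6,\ [A_2]+A_5,\ [A_3]+A_3+A_1,\ [A_5]+A_2,\ [A_7],\ [D_6]+A_1$\\
&$II^*$&$E_8,\ [A_1]+E_7,\ [A_2]+E_6,\ [A_3]+D_5,\ [A_4]+A_4,$\\
&&$[A_5]+A_2+A_1,\ [A_7]+A_1,\ [A_8],\ [D_8]$\\ \hline
(D)&$I_1^*$&$A_3+2A_1,\ [D_3]+2A_1$\\
&$I_4^*$&$D_6+2A_1,\ [D_3]+D_5$\\
&$IV^*$&$A_5+A_1,\ [A_2]+2A_2$\\
&$III^*$&$D_6+A_1,\ [A_2]+A_5,\ [D_3]+A_3+A_1$\\
&$II^*$&$E_7+A_1,\ [A_2]+E_6,\ [D_3]+D_5$\\ \hline
(C)&$I_0^*$&$4A_1$\\
&$I_2^*$&$2A_3,\ [D_4]+2A_1$\\
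&$I_4^*$&$2D_4,\ [D_5]+A_3$\\
&$III^*$&$A_7,\ [A_1]+2A_3,\ [A_5]+A_2$\\
&$II^*$&$D_8,\ [A_1]+A_7,\ [A_2]+A_5+A_1,\ [A_4]+A_4,\ [A_8],\ [D_5]+A_3$\\ \hline
\end{tabular}
\caption{Contributions of the reducible fibres}\label{T2}
\end{table}

There are three ways to combine the contributions.
If no fibre is attached, then $B$ adds a summand $A_1$.
If one fibre is attached, then $B$ extends $[A_j]$ to $A_{j+1}$, or $[D_j]$ to $D_{j+1}$.
If two fibres are attached, both through $[A_1]$, then $B$ joins these curves to a block $D_3$.
With our choice of $\Lambda$, the last case is needed only for $3A_3$ and $A_3+6A_1$.

\begin{Proposition}\label{prop:list}
The triples adapted to a maximal root type $R$, with $\Lambda$ as chosen in Section~\ref{s:fib},
are exactly the members of the families in the row of $R$ in Table~\ref{T3}, bracketed or not.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:adapted} the Jacobian is extremal,
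so it suffices to apply Lemma~\ref{lem:pos} and Table~\ref{T2} to the triples of Section~\ref{s:ext}.
A reducible fibre in position (N) is always attached.

The triples omitted from Table~\ref{T1} thus have two attached fibres.
These are not both of type $I_2$, so such triples are never adapted.
In $\cF_1,\dots,\cF_9$ there is just one admissible combination.
In $\cF_{10},\dots,\cF_{16}$ all fibres but the non-reduced one are in position (T),
and each contribution of the latter gives one root type.

In $\cQ_i$, only multiple fibres of type $III$ can be attached.
One obtains the root lattice of $J_i$, extended by $A_1$,
or with one summand $A_1$ replaced by $A_2$, or with two of them replaced by $A_3$.

In $\cC_i$, every simple fibre of type $III$ is attached, and at most two fibres are multiple.
This excludes $i=1$, and for $i=2$ it leaves only $A_3+6A_1$ on $\cC_2(III,III)$.
For $i\ge3$ there are at most three reducible fibres, and the combinations are read off from Table~\ref{T2}.
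Sorting the results by $R$ gives Table~\ref{T3}.
\end{proof}

\begin{Example}[$R=D_7+2A_1$]
We need the contributions $[D_6]+2A_1$.
The summand $[D_6]$ requires a multiple fibre $I_2^*$ or $III^*$, so $z=0$ by Section~\ref{s:ext}.
The remaining fibres of type $III$ must not be attached, so they are multiple.
Hence $J_3$ would need three multiple fibres, and only $\cC_4(III^*,III)$ is left.
This family has two multiple fibres, so it has no supersingular member.
\end{Example}

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{|l|l|l|l|}
\hline
$R$ & families & $\cM_R^{\rm cl}$ & $\cM_R^{\rm ss}$\\ \hline\hline
$E_8+A_1$&$\cQ_7,\ \cC_7(II^*)$&1, 1&0\\
$D_8+A_1$&$\cQ_6,\ \cC_6(I_4^*),\ \cC_7$&2, 2, 2&1, 1\\
$A_8+A_1$&$\cF_2$&1&0\\
$E_7+2A_1$&$\cQ_4,\ \cF_{15},\ \cC_4(III^*,III)$&2, 2, 1&1, 1\\
$A_7+2A_1$&$\cC_4(III)$&2&1\\
$E_6+A_2+A_1$&$\cF_{11}$&1&0\\
$D_6+3A_1$&$\cQ_3,\ \cF_{14},\ \cF_{16}$&3, 2, 2&2\\
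$D_5+A_3+A_1$&$\cF_{13}$&1&--\\
$A_5+A_2+2A_1$&$\cF_{10}$&2&1\\
$2D_4+A_1$&$\cQ_5,\ \cC_6,\ [\cC_5(I_0^*,I_0^*)]$&3, 3&2\\
$D_4+5A_1$&$\cQ_2,\ [\cC_5(I_0^*)]$&4&3\\
$2A_4+A_1$&$\cF_3$&1&0\\
$2A_3+3A_1$&$\cC_3(III,III),\ \cF_{12}$&2, 2&--\\
$4A_2+A_1$&none&--&--\\
$9A_1$&$\cQ_1,\ [\cC_5]$&5&4\\ \hline
$E_7+A_2$&$\cC_4(III^*),\ \cQ_4(III),\ [\cC_7(II^*)]$&2, 1&1, 0\\
$A_7+A_2$&$\cC_4,\ \cF_6,\ [\cC_7]$&3, 1&2\\
$D_6+A_2+A_1$&$\cQ_3(III),\ \cC_3(I_2^*,III),\ \cC_6(I_4^*),\ [\cC_4(III^*,III)]$&2, 2, 2&1, 1\\
$A_5+2A_2$&$\cF_8,\ \cF_{11}$&1, 1&0, 0\\
$D_4+A_2+3A_1$&$\cQ_2(III),\ [\cC_5(I_0^*,I_0^*)]$&3&2\\
$2A_3+A_2+A_1$&$\cC_3(III),\ \cF_{13},\ [\cC_4(III)]$&3, 1&2\\
$A_2+7A_1$&$\cQ_1(III),\ [\cC_5(I_0^*)]$&4&3\\ \hline
$E_6+A_3$&$\cF_{15},\ \cF_9,\ [\cC_7(II^*)]$&2, 1&1\\
$A_5+A_3+A_1$&$\cF_{14},\ \cC_7,\ [\cC_4(III^*,III)]$&2, 2&1\\
$A_3+3A_2$&$\cF_{10},\ [\cF_{11}]$&2&1\\ \hline
$D_5+A_4$&$\cC_6(I_4^*),\ [\cC_7(II^*)]$&2&1\\
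$A_4+A_3+2A_1$&$\cF_{13},\ \cC_4(III^*,III)$&1, 1&--\\ \hline
$A_5+A_4$&$\cC_7,\ \cF_4^+,\ \cF_4^-,\ [\cC_7(II^*)]$&2, 1, 1&1, 0, 0\\ \hline
$A_6+A_2+A_1$&$\cC_4(III),\ \cF_7,\ \cF_{11},\ [\cC_4(III^*,III)],\ [\cC_7(II^*)]$&2, 1, 1&1, 0, 0\\ \hline
$A_8+A_1$&$\cF_5,\ \cC_4(III^*,III),\ \cC_7(II^*)$&1, 1, 1&0, 0\\ \hline
$A_9$&$\cC_7,\ \cF_1,\ [\cC_7(II^*)]$&2, 1&1, 0\\ \hline
$D_9$&$\cC_6(I_4^*),\ [\cC_7(II^*)]$&2&1\\
$D_7+2A_1$&$\cC_4(III^*,III)$&1&--\\
$D_6+A_3$&$\cC_6,\ \cF_{13},\ [\cC_7]$&3, 1&2\\
$D_5+D_4$&$\cF_{15},\ \cF_{16}$&2, 2&1\\
$D_5+4A_1$&$\cC_5(I_0^*),\ \cC_3(III,III)$&3, 2&2\\
$D_4+A_3+2A_1$&$\cF_{12},\ \cF_{14}$&2, 2&--\\
$3A_3$&$\cC_3,\ [\cC_4]$&4&3\\
$A_3+6A_1$&$\cQ_1(III,III),\ \cC_2(III,III),\ [\cC_5(I_0^*,I_0^*)]$&3, 3&--\\ \hline
\end{tabular}
\caption{Maximal root types. The first entry of each box is the primitive closure $R'$ of all entries in it,
so that $A_8+A_1$ appears twice. The last two columns have one entry, the dimension,
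for each irreducible component. Families in brackets lie in the closure of another family of their row.}
\label{T3}
\end{table}

\subsection{Proof of Theorem~\ref{thm1}}

By Propositions~\ref{prop:adapted} and~\ref{prop:list}, a type $R$ occurs on a supersingular surface
if and only if its row contains a family with supersingular members.
Propositions~\ref{prop:ell} and~\ref{prop:qe} show that this fails exactly for the seven types in the theorem.
We also recover the 37 classical types of \cite{S2}. \qed

\section{Moduli components}\label{s:comp}

It remains to pass from triples to pairs $(S,R)$ and to find the closure relations.
All arguments in this section apply separately to each of the two classes.

\begin{Lemma}\label{lem:limit}
Consider a family of data as in Theorem~\ref{thm:nf} over a discrete valuation ring.
Let $R$ be adapted to the geometric generic triple.
Then the special triple is adapted to a configuration $R_0$, for some choice of block,
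such that $R\subset R_0\subset R'$ as lattices.
It is attached in the limits of the fibres in which $R$ is attached.
If $R_0$ has the same type as $R$, then $(S_0,R_0)$ is a specialization of $(S,R)$.
\end{Lemma}

\begin{proof}
After a finite base change, the surfaces $\hS$ have a simultaneous resolution \cite{Ar}.
It identifies $\Num(S)$ with $\Num(S_0)$.
Suppose that $H.\Theta<0$ for a $(-2)$-curve $\Theta\subset S_0$.
The nef class $B+2E$ is the sum of the isotropic vectors $E$ and $E+B$.
By Proposition~\ref{prop:adapted}, the reflection in $\Theta$ cannot make $H.(B+2E)=2H.E$ smaller.
So $\Theta.(B+2E)=0$. As $H.B=0$, the curve $\Theta$ is a fibre component disjoint from $B$.

We now perform the elementary modification in $\Theta$ (cf.\ \cite[\S7]{BR}).
That is, we contract $\Theta$ to a point with local equation $x_1x_2=(x_3-c)(x_3-c')$
and take the other small resolution. This replaces $H$ by its reflection.
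After finitely many steps $H$ is nef on $S_0$.
Let $R_0$ consist of the curves orthogonal to it.
The curves of $R$ specialize to effective divisors supported on $R_0$,
and $E$ is still a nef minimizer. This gives the first assertions.
If the types agree, the curves of $R$ specialize to positive roots which form a base of the root system of $R_0$.
They are then its simple roots, i.e.\ the curves of $R_0$.
\end{proof}

Whenever we apply the lemma, Table~\ref{T2} leaves only the type of $R$ for $R_0$.
If $R'\neq D_9$, then $R'$ fixes the summand in square brackets,
and with it the contribution of the attached fibre.
If $R'=D_9$, then $R=D_9$, or two fibres are attached,
or the attached fibre has only one contribution containing some $[D_j]$.

\begin{Lemma}\label{lem:irr}
Each family in the row of $R$ gives an irreducible subset of $\cM_R^{\rm cl}$,
and also of $\cM_R^{\rm ss}$ if it has supersingular members.
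Its dimension is the number of moduli of the family.
\end{Lemma}

\begin{proof}
The parametrizations in Section~\ref{s:ext} are irreducible,
and they can be arranged so that the attached fibres are marked.
By Lemma~\ref{lem:limit}, it suffices to compare the different choices of omitted components
with given contributions. There are four sources of ambiguity:
\begin{enumerate}
\item[(1)] the two components meeting $B$ in position (N);
\item[(2)] the two arms disjoint from $B$ in a multiple fibre $IV^*$;
\item[(3)] the two halves of $I_2^*$, $I_4^*$ or $III^*$ in position (C);
\item[(4)] the three leaves disjoint from $B$ in a multiple fibre $I_0^*$, for $R=D_5+4A_1$.
\end{enumerate}
In the families $\cF_i$, at most one fibre is ambiguous.
The covering involution of $\tS\to\Sigma_2$ commutes with $D$ and so acts on the triple.
It interchanges the two components in (1).
Let $T\subset E^\perp/E\cong E_8$ be the lattice spanned by the fibre components.
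The involution induces $-1$ on the Jacobian, hence on $E_8/T$.
For $T=E_6+A_2$ it therefore acts non-trivially on $E_6^\vee/E_6$, which settles (2).

In the families $\cC_i$, the group $\MW(J)=E_8/T$ acts by translations and preserves the curve of cusps.
It permutes the components of the simple fibres as it does on $J$.
It maps onto the discriminant group of a summand $A_1$, $2A_1$, $D_6$ or $E_7$ of $T$,
because these are primitive in $E_8$. For $T=D_8$ its image contains a spinor class.
This settles (1) and (3).

In case (4), the three leaves correspond to the non-zero elements of $D_4^\vee/D_4\cong\MW(J)$.
On the model $y^2=t(x^4+h_0x^2+\gamma x)$ these are the roots of $x^3+h_0x+\gamma$.
This polynomial is irreducible over $k(h_0,\gamma)$, so the three choices are conjugate at the generic point.
\end{proof}

\begin{Lemma}\label{lem:closure}
Each bracketed family in Table~\ref{T3} lies in the closure of an unbracketed family of its row.
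\end{Lemma}

\begin{proof}
The hypotheses of Theorem~\ref{thm:nf} are open conditions.
By Lemma~\ref{lem:limit}, it is enough to deform the data.
Write $m=m_0+m_1s+m_2t$. No deformation below changes whether $m_1=m'$ vanishes.

The family $\cF_{11}$ is the limit of $\cF_{10}$ for $\mu\to0$. Within $z=0$ there are the degenerations
\[
J_3\to J_4\ \ (h_1(0)\to0),\qquad J_4\to J_7\ \ (\alpha\to0),\qquad J_6\to J_7\ \ (h_0\to0).
\]
In the first one, the fibre $III$ at $0$ merges with $I_2^*$; we take it to be attached.
A zero of $m$ can follow any given fibre, or move into a fibre in the limit.
This covers all bracketed $\cC_i$ except the following eight,
for which we use the normalization of Remark~\ref{rem:norm}.

\emph{The six entries $\cC_5$.}
We have $h_1=0$ and $h_2=\gamma t$. Deform to $z=\beta m$, $h_1=\beta\rho$. Then $a_1=a_3=0$ and
\[
a_2=h_0t,\qquad a_4=\beta t(\gamma m^2+\beta\rho^2),\qquad a_6=t^2(\gamma^2t+\beta^2h_0\rho^2).
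\]
For $\beta\neq0$ the fibre at $0$ has type $III$, unless $\gamma m_0^2=\beta\rho(0)^2$,
in which case it has type $I_0^*$. The same holds at $\infty$.
There is no other non-reduced fibre, since it would have to merge with one of these two
into a fibre $I_0^*$ for $\beta=0$.
If the original fibre at $0$ is multiple, then $m_0=0$ and $\rho(0)\neq0$.
We may keep $m_0=0$ and obtain a multiple fibre $III$.
Or we may put $m_0^2=\beta\rho(0)^2/\gamma$ and obtain a simple fibre $I_0^*$.
Choosing independently at $0$ and $\infty$, we find that
\begin{itemize}
\item $\cC_5$ is a limit of $\cQ_1$;
\item $\cC_5(I_0^*)$ is a limit of $\cQ_2$ and of $\cQ_1(III)$;
\item $\cC_5(I_0^*,I_0^*)$ is a limit of $\cQ_5$, of $\cQ_2(III)$ and of $\cQ_1(III,III)$.
\end{itemize}

\emph{The two entries with $R'=E_6+A_3$.}
Take $h_0=0$, $h_1=\alpha t$, $h_2=\gamma t^2$ and $z=\varepsilon t$. Then
\begin{gather*}
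a_1=\varepsilon m_1t,\qquad a_2=0,\qquad a_3=\varepsilon t^2(\varepsilon\rho+\alpha m_0+\alpha m_2t),\\
a_4=t^3(\alpha^2+\varepsilon\gamma m_0+\varepsilon\gamma m_2t),\qquad
a_6=\gamma(\gamma+\varepsilon\alpha m_1)t^5 .
\end{gather*}
A member of $\cC_4(III^*,III)$ has $\gamma=\varepsilon=0$ and $m=m_1s$.
Deforming to $m=m_1s+\varepsilon\rho/\alpha$ gives the Jacobian
$Y^2+\varepsilon m_1tXY=X^3+\alpha^2t^3X$, hence members of $\cF_{14}$.
A member of $\cC_7(II^*)$ has $\alpha=\varepsilon=m_0=0$. Put
\[
m_0=\theta,\qquad\alpha=\gamma\theta^2/\rho(0),\qquad\varepsilon=\gamma\theta^3/\rho(0)^2 .
\]
Then $t^3\mid a_3$ and $t^4\mid a_4$.
For general $\theta$ there is thus a simple fibre $II^*$ at which $z\ne0$ vanishes.
By Section~\ref{s:ext}, the triple belongs to $\cF_{15}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

By Proposition~\ref{prop:list} and Lemmas~\ref{lem:irr} and~\ref{lem:closure},
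the closures of the unbracketed families are irreducible and cover the moduli space.
These families are disjoint, by the uniqueness of the adapted triple;
for $3A_3$ there is only one of them.
So we only have to show that none lies in the closure of one of larger dimension.

A specialization of pairs induces a specialization of the adapted triples.
It preserves each of the following properties:
\begin{enumerate}
\item[(a)] the fibration is quasi-elliptic;
\item[(b)] $B$ is the curve of cusps;
\item[(c)] the lattice $T$ spanned by the fibre components contains a given root lattice;
\item[(d)] the degree two map defined by $B$ on the generic fibre is inseparable.
\end{enumerate}
By (a), no $\cF_i$ lies in the closure of a family $\cQ_j$ or $\cC_j$.
By (b), no $\cQ_i$ lies in the closure of a family $\cC_j$.
By (c), neither $\cF_9$ nor $\cC_4$ lies in the closure of $\cF_{15}$,
and $\cC_3$ does not lie in the closure of $\cC_5$.
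The last case is $\cC_4(III^*,III)$ and $\cQ_4$, for $R=E_7+2A_1$.
The map in (d) is given by $\xi$.
If $a_1=0$, it is inseparable exactly when the coefficient $z\rho+mh_1$ of $w$ in $G$ vanishes.
On $\cQ_4$ this coefficient is $a_3/z=0$, whereas on $\cC_4$ it is $mh_1\neq0$. This proves (i).

Statements (ii) and (iii) follow from the parametrizations in Section~\ref{s:ext}.
They are defined over $\F_2$, except for $\cF_4^\pm$,
which are distinct and are interchanged by Frobenius. \qed

\section{Root types of smaller rank}\label{s:small}

We prove Theorem~\ref{thm3}. By Table~\ref{T3}, we may assume that $R$ has rank at most eight.

\subsection{Existence}

The closure $R'$ is a subdiagram of $T_{2,3,7}$ by \cite[\S1]{Sh}.
Write $R'=\Gamma+A$, where $A$ collects the summands of type $A_n$.
Then $R=R_1+A$ with $R_1$ of finite index in $\Gamma$.
If $\Gamma\neq0$, then $A$ is a subdiagram of $A_4$ for $\Gamma=D_4,D_5$, of $A_3$ for $E_6$,
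of $A_2$ for $D_6,E_7$, and of $A_1$ for $D_7,E_8$; it is empty for $D_8$.
We realize $R$ by deleting curves from a maximal root type.

If $R=R'$ or $\Gamma=E_6,E_7$, then $R$ is part of a maximal type which occurs in both classes.
Let $\Gamma=D_n$, and denote $R_1=\bigoplus D_{n_i}$ by the partition $(n_i)$.
Deleting a vertex turns a block $D_j$ into $D_{j-i}+A_{i-1}$ or into $A_{j-1}$. This gives
\[
\begin{array}{c|l}
\text{maximal type}&\text{subconfigurations}\\ \hline
(6,3)&(6,2),\ \ (5,3),\ \ (4,3)+A_1,\ \ (3,2)+A_3\\
(5,4)&(4,4),\ \ (4,2)+A_2\\
(5,2,2)&(4,2,2),\ \ (5,2)+A_1,\ \ (3,2,2)+A_1,\ \ (2,2,2)+A_2,\ \ (2,2)+A_4\\
(3,3,3)&(3,3,2),\ \ (3,3)+A_2
\end{array}
\]
Moreover, $(3,2)+A_2+A_1$ is obtained from $2A_3+A_2+A_1$ by deleting the middle curve of one $A_3$.
These five maximal types occur in both classes.
With their subconfigurations they cover all cases except $(2,2,2,2)$, the pair $(8A_1,D_8)$.
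On classical surfaces this pair is contained in $A_3+6A_1$.

If $\Gamma=E_8$, then $R=R_1$ is contained in $R_1+A_1$.
This leaves $4A_2$ and, on supersingular surfaces, $D_5+A_3$ and $2A_3+2A_1$.
For $4A_2$, take the Jacobian with four fibres $I_3$. Let $z$ vanish at two of them, with $z'=1$,
and put $m=a_1+\lambda z$. By Lemma~\ref{lem:local}, this gives a classical triple for general $\lambda$
and a supersingular one for $\lambda=0$.
Let $N$ be the sum of $B$ and the four components which meet it in the two fibres in position (N).
Then $N.E=1$, and $N$ is orthogonal to two components of each fibre $I_3$.
These eight curves span $4A_2\subset\langle E,N\rangle^\perp\cong E_8$.

\subsection{Non-existence}

Suppose that a supersingular surface $S$ carries one of the three pairs of rank eight in the theorem.
The lattice $R^\perp$ is $U$ or $U(2)$.
Let $E\in R^\perp$ be a primitive isotropic vector in the closed positive cone.
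We claim that $E$ is nef.
Otherwise, join $E$ to the pull-back of an ample class on the contraction of $R$.
The segment leaves the nef cone at a class of positive square, orthogonal to a further $(-2)$-curve.
So $R$ extends to a maximal root type. By \eqref{eq:closures}, this is $R+A_1$ if $R'=E_8$,
and $A_3+6A_1$ if $R'=D_8$. Both contradict Theorem~\ref{thm1}.

Thus $|2E|$ is an extremal fibration, and $R$ omits one component of each reducible fibre.
At most one fibre is multiple. If the fibration is quasi-elliptic, let $C$ be its curve of cusps.

\emph{The pair $(8A_1,D_8)$.}
The reducible fibres have types $I_2$, $III$ or $I_0^*$.
So the Jacobian is $J_1$, $J_2$ or $J_5$, and the number of fibres $III$ is even.
The sum of the eight curves is $2$-divisible in $D_8$, so $C$ meets an even number of them.
By Lemma~\ref{lem:pos}, it meets one in each simple $III$, one in a multiple $I_0^*$, and none in a simple $I_0^*$.
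Hence no $I_0^*$ is multiple, and $C$ meets the curve of $R$ in every fibre $III$.
The four leaves of a simple $I_0^*$ have $2$-divisible sum.
It follows that the sum $Z$ of the curves of $R$ in the fibres $III$ is $2$-divisible as well.
The class $N=C+Z/2$ satisfies $N.E=1$ and $N\perp R$.
So $R'=\langle E,N\rangle^\perp\cong E_8$, a contradiction.

\emph{The pairs with $R'=E_8$.}
Now $R^\perp$ has a basis of nef isotropic vectors $E,E'$ with $E.E'=1$.
As $E'\perp R$, each omitted component has multiplicity at most two in its scheme-theoretic fibre.
This leaves the reducible fibres $(I_4^*)$ or $(I_1^*,I_4)$ for $D_5+A_3$,
and $(I_2^*,III,III)$ or $(I_1^*,I_4)$ for $2A_3+2A_1$.
Except for $D_5+A_3$ with $(I_1^*,I_4)$, a double component is omitted,
so the non-reduced fibre is simple.

If the fibration is quasi-elliptic, consider $v=E'-C\in E^\perp$.
Its square is the sum of the squares of its projections to the root lattices of the fibres.
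On $I_4^*$, the classes $E'$ and $C$ meet adjacent double components, which gives $v^2=-1$.
On $I_2^*$ they meet the same component.
A simple $III$ contributes $-1/2$, and a multiple one contributes $0$ or $-1/2$.
So $v^2\in\{-1/2,-1\}$. In both cases this is impossible in the even lattice $\Num(S)$.

If the fibration is elliptic, then $a_1=t$ by Table~\ref{T1}.
The multiple fibre lies over the zero of the Hasse invariant $a_1$, so it is the non-reduced fibre.
Hence $R=D_5+A_3$, and the half-fibre is $\Theta+Z$, where $Z$ is the fundamental cycle of $D_5$
and $\Theta$ is a curve. By symmetry, the half-fibre of $|2E'|$ is $\Theta'+Z$. Then
\[
\Theta.\Theta'=(E-Z).(E'-Z)=-1,
\]
which is impossible for two $(-2)$-curves.
(This is an instance of the fact that half-fibres with intersection number one
have no common component, cf.\ \cite{DM}.)
The proof of Theorem~\ref{thm3} is complete. \qed

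\end{document}
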